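# Antenna Selection for Multiuser MIMO Systems and Networks: A Divergence Approach

Claude

*Autonomous unpublished manuscript*

## Abstract

Antenna selection is well understood for a single fading link, where a subset of antennas is judged by one figure of merit. In a multiuser system or a relay network, the same subset must serve many users, subcarriers or cuts, and these may have no good subset in common. In this paper it is shown that under fading such conflicts cost no diversity. Consider any Gaussian network and any fading law for which the antennas of each node are independent and identically distributed. Up to a constant rate gap and a factor polynomial in the rate, the outage probability with one common selection equals that of the worst cut when this cut may choose its own antennas. This holds for selection at all transmitters or at all receivers, and for selection at both when the selecting nodes on one side have one RF chain each. For the Rayleigh multiple-access and broadcast channels, the diversity-multiplexing tradeoff is obtained in closed form, for arbitrary numbers of antennas and RF chains at the base station and at every user. With linear receivers, a single choice of $L$ out of $N_T$ antennas is shown to give the diversity order $(N_T-L+1)(N_R-L+1)$ to any fixed number of users or subcarriers at once.

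## I. Introduction

Antennas are much cheaper than the RF chains behind them. Antenna selection exploits this by connecting a few chains to a channel-dependent subset of a larger array [1]. The basic question is how much of the reliability of the full array survives.

For a single Rayleigh link the answer is known. With optimal coding and decoding, selection preserves the full diversity order [2], and Jiang and Varanasi [3] determined its effect on the diversity-multiplexing tradeoff (DMT) of Zheng and Tse [4]. For $L$ independently coded streams and linear or decision-feedback receivers, Zhang, Dai, Zhou and Hughes [5] showed that the order $(N_T-L+1)(N_R-L+1)$ is achievable, and optimal when $L=2$. Jaldén and Ottersten [6] proved optimality for all $L$. Three directions were left open in [5]: maximum-likelihood receivers, selection at both ends, and multiuser systems.

With several users the problem changes in kind. Without selection, outage is a union of one event per cut, and the worst cut determines the DMT. This is how the multiple-access channel [7] and relay networks [8], [9] are analyzed. With selection, outage means that *every* subset fails *some* cut, and different subsets may fail different cuts. For a given channel the loss can be large, and the worst-case guarantees of network simplification retain only a fraction of the capacity [10], [11]. Under fading, results exist for particular schemes, such as amplify-and-forward relaying with selected antennas [12], [13], and orthogonal designs with one subset for all subcarriers [14]. We know of no general result, and of no formula for the DMT of the multiple-access channel with selection.

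In this paper we prove a min-cut theorem for antenna selection (Theorem II). It says that the bound obtained by letting each cut choose its own antennas is tight in outage exponent, whatever the topology and the fading law. We then determine the DMT of the Rayleigh multiple-access channel with joint maximum-likelihood decoding and selection at all terminals (Theorem III). This contains the tradeoffs of [3] and [7], and combines the three directions raised in [5]. One case is not settled: general networks in which both some transmitter and some receiver select more than one antenna. Theorem III has no such restriction.

Our approach is to condition on outage and examine the subset whose channel law has moved least in Kullback–Leibler divergence. Its ingredients have precedents. Conditioning is treated as in Csiszár [15]. Replacing antennas by copies of another one combines Zykov's symmetrization [16] with the conditional copies of Zhang and Yeung [17]. One averaging step follows Han [18], and the attenuations of Lemma II play the role of the dual variables in valuated matroid intersection [19]. All the steps needed for the three theorems are proved below.

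Section II gives the model and the basic inequality. Section III illustrates the method with linear receivers. General networks are treated in Section IV and the multiple-access channel in Section V. Section VI concludes, and technical proofs are collected in the Appendix.

## II. System Model and Problem Formulation

The network has $K$ transmitters and $M$ receivers. A full-duplex relay counts as one of each. Transmitter $k$ has $n_k$ antennas and $l_k\le n_k$ RF chains, and receiver $m$ has $N_m$ antennas and $L_m\le N_m$ chains. A node *selects* if it has fewer chains than antennas. The total number of antennas is $\ell$.

The random matrix $\mathbf G$ has a column for each transmit antenna and a row for each receive antenna. It includes the signal-to-noise ratio (SNR) and stays constant during a codeword. A *selection* $(I,J)$ consists of $L_m$ rows of each receiver and $l_k$ columns of each transmitter. It produces the channel

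$$\mathbf y=\mathbf G[I,J]\,\mathbf s+\mathbf n,$$

where each active antenna has unit power and $\mathbf n$ is white Gaussian noise of unit variance. We use two assumptions on the fading.

* **(T)** The columns of $\mathbf G$ are independent, and those of the same transmitter are identically distributed.
* **(R)** The rows of $\mathbf G$ are independent, and those of the same receiver are identically distributed.

Both hold if the entries are independent with laws that depend only on the pair of nodes. Assumption (T) alone allows any dependence within a column.

Logarithms are to base 2, and $C(\mathbf Z)=\log\det(\mathbf I+\mathbf Z\mathbf Z^*)$. By the Cauchy–Binet formula,

$$2^{C(\mathbf Z)}=\sum_S|\det \mathbf Z[S]|^2, \tag{1}$$

where $S$ runs over all square submatrices and the empty one contributes 1. Appending a column $\mathbf y$ to $\mathbf Z$ raises $C$ by the *increment* $\log(1+\xi)$, where

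$$\xi=\mathbf y^*(\mathbf I+\mathbf Z\mathbf Z^*)^{-1}\mathbf y=\min_{\mathbf u}\{\|\mathbf u\|^2+\|\mathbf y-\mathbf Z\mathbf u\|^2\}. \tag{2}$$

Thus the increment of a column cannot grow when other columns are added or when rows are deleted. The same holds with rows and columns exchanged.

A *cut* $c$ consists of a set of transmitters, a set of receivers and a rate $R_c\ge0$. Let $\mathbf G_c$ be $\mathbf G$ with all entries outside the corresponding block set to zero. A selection *fails* $c$ if $C(\mathbf G_c[I,J])<R_c$. Finite families of such constraints describe, to within a constant gap, the capacity regions of multicast channels, multiple-access channels and multi-source multicast relay networks [9], [20]. For a finite family $\mathcal C$ of cuts, define

$$P_{out}=\Pr(\text{every selection fails at least one cut}),\qquad P_c(R)=\Pr\Big(\max_{I,J}C(\mathbf G_c[I,J])<R\Big).$$

The value $P_{out}$ is attained by the selection that maximizes $\min_c\{C(\mathbf G_c[I,J])-R_c\}$. This rule needs no knowledge of the fading law. Clearly

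$$P_{out}\ge\max_c P_c(R_c), \tag{3}$$

and we ask whether (3) is tight. As in [4], $f(\rho)\doteq\rho^{-d}$ means $-\log f(\rho)/\log\rho\to d$ as $\rho\to\infty$.

Some assumption on the fading is needed. Let a transmitter with two antennas and one chain multicast to two single-antenna receivers, with $\mathbf G=\sqrt\rho\,\mathbf I_2$. Then $P_c(R)=0$ for $0<R<\log(1+\rho)$, but $P_{out}=1$. The same happens if the two columns are permuted at random. So neither identical distribution nor independence can be dropped from (T).

Our main tool is the following set function. Let finitely many random vectors be independent under $\mathbb P$, and let $\mathbb Q=\mathbb P(\cdot\mid E_0)$ for an event $E_0$ of positive probability. For disjoint sets $U,V$ of these vectors, put

$$h(U)=D(\mathbb Q_U\|\mathbb P_U),\qquad h(U\mid V)=h(U\cup V)-h(V).$$

These quantities are finite, and $h(U\mid V)$ is the mean divergence of the conditional law $\mathbb Q_{U|V}$ from $\mathbb P_U$. Three standard facts follow.

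* **(D1)** The divergence of all the vectors together is $h(\mathrm{all})=-\log\mathbb P(E_0)$.
* **(D2)** $h(U\mid V)$ is nonnegative and nondecreasing in $V$. Enlarging $V$ adds a conditional mutual information.
* **(D3)** Suppose that, $\mathbb Q$-almost surely, $U$ lies in a set determined by $V$ whose $\mathbb P_U$-measure is at most $\delta$. Then $h(U\mid V)\ge-\log\delta$.

An *arrangement* is a transmit selection whose antennas are listed in some order within each transmitter. The last antenna $j_k$ of transmitter $k$ is *marked*. A *replacement* of an arrangement substitutes, at one transmitter, an unselected antenna for the marked one.

**Lemma I**: *Assume (T), and let $\mathcal S_1,\dots,\mathcal S_Q$ be measurable sets of ordered tuples of columns. Let $E$ be the event that every transmit selection has an arrangement whose columns lie in one of these sets. Let $F_u$ be the event that a fixed arrangement and all its replacements have their columns in $\mathcal S_u$. Then*

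$$\Pr(E)\le\Big(Q\prod_k l_k!\Big)^{N_U}\max_u\Pr(F_u),\qquad N_U=\prod_k\binom{n_k}{l_k}. \tag{4}$$

*Proof*: On $E$, label each selection by the first pair of an order and an index $u$ that works for it. This divides $E$ into at most $(Q\prod_k l_k!)^{N_U}$ cells, on each of which all labels are constant. Let $E_0$ be a cell of positive probability, and form $h$ on sets of columns.

Choose the selection $J$ that minimizes $h(J)$. Let its label give the marked antennas $j_k$ and the index $u$. If $j$ is an unselected antenna of transmitter $k$, minimality gives $h(j\mid J-j_k)\ge h(j_k\mid J-j_k)$. Adding the unselected columns one at a time and using (D1) and (D2), we get

$$-\log\mathbb P(E_0)\ge h(J)+\sum_k(n_k-l_k)\,h(j_k\mid J-j_k). \tag{5}$$

Define a new law $\mathbb Q'$ as follows. The columns $J$ have the law $\mathbb Q_J$. Given them, the unselected columns are independent, and those of transmitter $k$ follow the conditional $\mathbb Q$-law of column $j_k$ given the columns $J-j_k$. By (T), the right side of (5) is exactly $D(\mathbb Q'\|\mathbb P)$.

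Under $\mathbb Q'$ every replacement has the law $\mathbb Q_J$, so $\mathbb Q'(F_u)=1$. Here $F_u$ is formed with the arrangement of $J$, which by (T) does not affect its probability. Hence $-\log\mathbb P(F_u)\le D(\mathbb Q'\|\mathbb P)\le-\log\mathbb P(E_0)$. Summing over the cells gives (4). ∎

Remark: On $E$, different subsets may be bad for different reasons. On $F_u$ there is only one reason. The lemma says that a mixture of reasons is never much more likely than a single one.

## III. Diversity Order with Linear Receivers

We first treat the simplest case. One transmitter sends $L$ independently coded streams from $L$ of its $N_T$ antennas. They pass through channels $\mathbf H_1,\dots,\mathbf H_M$ with $N_m\ge L$ rows, which may belong to different users or subcarriers. With a decorrelating receiver, the SNR of a stream is proportional to the squared distance of its column from the span of the other selected columns. Let

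$$R_{SL}=\max_J\ \min_m\ \min_{j\in J}\ \mathrm{dist}^2\big(\mathbf H_m[\cdot,j],\ \mathrm{span}\,\mathbf H_m[\cdot,J-j]\big).$$

Write $\lambda_L(\mathbf H)$ for the $L$th largest eigenvalue of $\mathbf H^*\mathbf H$.

**Theorem I**: *Suppose that the matrix obtained by stacking the $\mathbf H_m$ satisfies (T). With $\kappa=(M\,L!)^{\binom{N_T}{L}}$, for every $x>0$,*

$$\max_m\Pr\big(\lambda_L(\mathbf H_m)\le x/L\big)\le\Pr(R_{SL}\le x)\le\kappa\max_m\Pr\big(\lambda_L(\mathbf H_m)\le(N_T-L+1)x\big).$$

*If each $\mathbf H_m$ has i.i.d. Rayleigh entries, then for any dependence between the channels that is consistent with (T),*

$$\lim_{x\to0}\frac{\log\Pr(R_{SL}\le x)}{\log x}=(N_T-L+1)\big(\min_m N_m-L+1\big). \tag{6}$$

*Proof*: By interlacing, every $J$ admits a unit vector $\mathbf v$ with $\|\mathbf H_m[\cdot,J]\mathbf v\|^2\le\lambda_L(\mathbf H_m)$. Some coordinate has $|v_j|^2\ge1/L$. Therefore $R_{SL}\le L\lambda_L(\mathbf H_m)$, which is the lower bound.

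For the upper bound, let $\mathcal S_m$ contain the tuples whose marked column is, in channel $m$, within distance $\sqrt x$ of the span of the others. On $F_m$, there are $N_T-L+1$ columns of $\mathbf H_m$ within $\sqrt x$ of the span of the remaining $L-1$. Hence $\lambda_L(\mathbf H_m)\le(N_T-L+1)x$, and Lemma I gives the upper bound.

In Rayleigh fading these $N_T-L+1$ squared distances are independent Gamma variables of shape $N_m-L+1$. So $\Pr(F_m)$ is of order $x^{(N_T-L+1)(N_m-L+1)}$. Lemma I gives one half of (6). The other half holds because $F_m$ implies $R_{SL}\le L(N_T-L+1)x$. ∎

Remark: For $M=1$, (6) is the result of [5] and [6]. Thus a subset common to all subcarriers or users has the same diversity order as a separate subset for each. The order (6) also holds for decorrelating decision-feedback receivers. Their layers see distances at least as large as those above, and [6] shows that they cannot do better.

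## IV. Extension to General Networks

For the cuts of Section II the marked antennas are less obvious, since a low capacity need not be caused by any single column. The result is nevertheless the same.

**Theorem II**: *Assume (T) if some transmitter selects, and (R) if some receiver selects. Suppose that all selecting transmitters have one RF chain, or that all selecting receivers have one RF chain. Let $R=\max_c R_c$. Then*

$$\max_c P_c(R_c)\le P_{out}\le\big(|\mathcal C|(2+R)\big)^{\kappa}\max_c P_c(R_c+\kappa), \tag{7}$$

*where $\kappa$ depends only on the total number $\ell$ of antennas.*

The condition on the chains is automatic when only transmitters, or only receivers, select. The constant does not depend on the fading law or on the SNR, so the following is immediate.

***Corollary I***: *Let $R_c=r_c\log\rho$ with $r_c>0$, and suppose that $P_c(r\log\rho)\doteq\rho^{-d_c(r)}$ for continuous functions $d_c$. Then, under the assumptions of Theorem II, $P_{out}\doteq\rho^{-\min_c d_c(r_c)}$.*

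We first find the marked antennas, and then apply Lemma I on each side in turn.

### A. Attenuated Channels

Call the rows and columns of a matrix its *lines*. Suppose that disjoint nonempty groups of lines are given, with a number $p_g\ge0$ for each group $g$. Let $\mathbf Z^p$ be $\mathbf Z$ with every line of $g$ multiplied by $2^{-p_g/2}$, and let $|p|=\sum_g|g|\,p_g$. By (1),

$$C(\mathbf Z)\le C(\mathbf Z^p)+|p|. \tag{8}$$

The next lemma says that we can attenuate until each group has a nearly useless line, while (8) remains nearly tight.

**Lemma II**: *Let $\mathbf Z$ have at most $\ell$ lines, and let $C(\mathbf Z)<R$. There are integers $0\le p_g\le\lceil R\rceil$ and a marked line in each group such that*

$$C(\mathbf Z^p)+|p|<R+2\ell,$$

*and deleting any one marked line lowers $C(\mathbf Z^p)$ by at most $2\ell$.*

The proof is in Appendix A. Now let $\mathbf Z$ have one column for each transmit antenna, grouped by transmitter, and write $\langle l,p\rangle=\sum_k l_kp_k$. Call an arrangement $J$ *$(R,p)$-tight* for $\mathbf Z$ if two conditions hold:

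* $C(\mathbf Z^p[\cdot,J])+\langle l,p\rangle<R+2\ell$;
* at every selecting transmitter, the marked column of $\mathbf Z^p[\cdot,J]$ has increment at most $2\ell$ over the other columns of $J$.

**Lemma III**: *Let $\mathbf Z$ have at most $\ell$ lines, and put $\gamma=2\ell^2$.*

*(a) If $C(\mathbf Z[\cdot,J])<R$, then some arrangement of $J$ is $(R,p)$-tight for some $p\in\{0,\dots,\lceil R\rceil\}^K$.*

*(b) If an arrangement and all its replacements are $(R,p)$-tight, then $C(\mathbf Z^p)+\langle l,p\rangle<R+\gamma$.*

*Proof*: Part (a) is Lemma II. In (b), each unselected column of transmitter $k$ has increment at most $2\ell$ over the columns $J-j_k$. By (2) the same is true over any larger set. Adding these columns, of which there are fewer than $\ell$, to $J$ gives the claim. ∎

### B. The Transmit Side

Since $C(\mathbf Z)=C(\mathbf Z^T)$, we may assume that all selecting transmitters have one chain. Tightness then does not depend on the order of an arrangement.

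Consider the maps $u$ that assign to every receive selection $I$ a pair $(c_I,p_I)$, with $c_I\in\mathcal C$ and $p_I\in\{0,\dots,\lceil R\rceil\}^K$. Let $\mathcal S_u$ be the set of column tuples that are $(R_{c_I},p_I)$-tight for $\mathbf G_{c_I}[I,\cdot]$ for all $I$ simultaneously. In outage, Lemma III(a) places every transmit selection in some $\mathcal S_u$. This is the only use of the assumption on the chains: the marked antenna must not depend on $I$.

By Lemmas I and III(b), there is a map $u$ such that

$$P_{out}\le\big(|\mathcal C|(2+R)\big)^{\kappa_1}\Pr(E_1), \tag{9}$$

where $\kappa_1$ depends only on $\ell$, and $E_1$ is the event that

$$C\big(\mathbf G_{c_I}^{p_I}[I,\cdot]\big)<R_{c_I}+\gamma-\langle l,p_I\rangle\quad\text{for every }I. \tag{10}$$

If no transmitter selects, (9) is just a union bound and (T) is not needed.

### C. The Receive Side

With $u$ fixed, (10) says that every receive selection fails one of a fixed list of constraints, each with rate at most $R+\gamma$. Apply Lemma III(a) to the transposed matrices, with attenuations $q\in\{0,\dots,\lceil R+\gamma\rceil\}^M$ on the receivers. Then apply Lemma I to the rows, with one set for each listed constraint and each $q$. If no receiver selects, a union bound again suffices.

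By Lemma III(b), there are $c$, $p$ and $q$ such that

$$\Pr(E_1)\le(2+R)^{\kappa_2}\Pr\Big(C(\mathbf G_c^{p,q})+\sum_k l_kp_k+\sum_m L_mq_m<R_c+2\gamma\Big), \tag{11}$$

where $\kappa_2$ depends only on $\ell$. Deleting lines cannot raise $C$. So by (8), on the event in (11) every selection satisfies $C(\mathbf G_c[I,J])<R_c+2\gamma$. That event therefore has probability at most $P_c(R_c+2\gamma)$. Together with (3) and (9), this proves Theorem II. ∎

## V. The Diversity-Multiplexing Tradeoff of the Multiple-Access Channel

Consider $K$ users and one receiver with $N$ antennas and $L$ chains. Let $\mathbf G=\sqrt\rho\,\mathbf H$, where $\mathbf H$ has i.i.d. $\mathcal{CN}(0,1)$ entries. No restriction is placed on the numbers of chains. For a set $B$ of users, put $n_B=\sum_{k\in B}n_k$ and $l_B=\sum_{k\in B}l_k$.

For a nonempty set $A$ of users, take the point $(L,0)$ together with the points

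$$\big(s+l_{A\setminus B},\ (N-s)(n_B-s)\big),\qquad B\subseteq A,\quad s=0,1,\dots,\min(N,n_B). \tag{12}$$

Let $d_A(r)$ be the least mean ordinate of a probability distribution on these points whose mean abscissa is at most $r$. This is their lower convex envelope, continued by zero for $r\ge\min(L,l_A)$. It is continuous and piecewise linear.

**Theorem III**: *Let the cuts be any nonempty family of nonempty user sets $A$, with rates $r_A\log\rho$ and $r_A>0$. Then*

$$P_{out}\doteq\rho^{-d},\qquad d=\min_A d_A(r_A).$$

*In particular, when user $k$ has multiplexing gain $r_k>0$, the multiple-access channel with antenna selection has the outage exponent*

$$d(r_1,\dots,r_K)=\min_{A\ne\emptyset}d_A\Big(\sum_{k\in A}r_k\Big). \tag{13}$$

The theorem follows from the two propositions below.

### A. Lower Bound on the Diversity

***Proposition I***: $\displaystyle\liminf_{\rho\to\infty}\frac{-\log P_{out}}{\log\rho}\ge d$.

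*Proof*: We discard the event $\|\mathbf H\|^2>\log^2\rho$, whose probability decays faster than any power of $\rho$.

*Step 1: Cells.* In outage, each selection $(I,J)$ fails some cut $A$. Let $J_A$ be the selected antennas of the users in $A$. Apply Lemma II to $\mathbf G[I,J_A]$, with all rows in one group and each column in a group of its own. Write the attenuations as $q\log\rho$ and $p_j\log\rho$. Let $i$ be the marked row and $\mathbf Y$ the attenuated matrix. Then row $i$ and every column of $\mathbf Y$ have increment at most $2\ell$ over the rest of $\mathbf Y$.

Put $a_j=1-q-p_j$, and let $a_{(1)}\ge a_{(2)}\ge\cdots$ be these numbers in order. Let $\sigma_1\ge\sigma_2\ge\cdots$ be the singular values of $\mathbf Y$. Define

$$\beta_s=\min\Big\{a_{(s)}^+,\ \frac{\lfloor\log(1+\sigma_s^2)\rfloor}{\log\rho}\Big\}\quad\text{for }s\le\min(L,l_A),$$

and $\beta_s=0$ for larger $s$. Since $\sigma_s^2\le\|\mathbf H\|^2\rho^{a_{(s)}}$, we have

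$$1+\sigma_s^2\le(2+\log^2\rho)\,\rho^{\beta_s},\qquad Lq+\sum_jp_j+\sum_s\beta_s\le r_A+o(1). \tag{14}$$

The label $(A,q,p,i,\beta)$ takes $(\log\rho)^{O(1)}$ values. Fixing the labels of all selections therefore divides the outage event into $(\log\rho)^{O(1)}$ cells. It suffices to bound each cell $E_0$ of positive probability, and all $o(1)$ terms below are uniform over the cells. We form $h$ on sets of entries of $\mathbf H$.

*Step 2: The transmit selection.* For an antenna $j$ of user $k$, put $v_j=(n_k-l_k)/l_k$. Order each user's antennas uniformly at random. Let $J$ consist of the first $l_k$ antennas of each user $k$, and let $j_k$ be the $l_k$th. For whole columns, (D2) gives

$$h(\mathrm{all})\ge h(J)+\sum_k\ \sum_{j\notin J\text{ of user }k}h(j\mid J-j_k).$$

Each term of the inner sum has the same mean as $h(j_k\mid J-j_k)$. Also, given $J$, the antenna $j_k$ is uniform among the selected antennas of user $k$. Taking means, we find a selection $J$ such that $h(\mathrm{all})\ge\tilde h([N])$, where $[N]$ is the set of all rows and

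$$\tilde h(I)=h(I\times J)+\sum_{j\in J}v_j\,h\big(I\times\{j\}\ \big|\ [N]\times(J-j)\big).$$

*Step 3: The receive selection.* By (D2), the amount by which a new row raises $\tilde h(I)$ is nondecreasing in $I$. Choose $I$ of size $L$ to minimize $\tilde h$, and take the label and the matrix $\mathbf Y$ of $(I,J)$. As in (5),

$$\tilde h([N])\ge\tilde h(I)+(N-L)\big(\tilde h(I)-\tilde h(I-i)\big).$$

By (D2) we may now drop all entries outside $\mathbf Y$. Writing "rest" for the other entries of $\mathbf Y$, we obtain

$$\begin{aligned}-\log\mathbb P(E_0)\ge{}&h(\mathbf Y)+(N-L)\,h(\text{row }i\mid\text{rest})\\&+\sum_{j\in J_A}v_j\big[h(\text{column }j\mid\text{rest})+(N-L)\,h(Y_{ij}\mid\text{rest})\big].\end{aligned} \tag{15}$$

*Step 4: Evaluation.* For $\tau\ge0$, let $T_\tau=\{j\in J_A:a_j>\tau\}$ and $s_\tau=\#\{s:\beta_s>\tau\}$. Then $s_\tau\le\min(L,|T_\tau|)$. Appendix B shows that, in units of $\log\rho$ and up to $o(1)$,

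$$\begin{aligned}h(\mathbf Y)&\ge\int_0^\infty(L-s_\tau)(|T_\tau|-s_\tau)\,d\tau,&h(\text{row }i\mid\text{rest})&\ge\int_0^\infty(|T_\tau|-s_\tau)\,d\tau,\\h(\text{column }j\mid\text{rest})&\ge\int_0^{a_j^+}(L-s_\tau)\,d\tau,&h(Y_{ij}\mid\text{rest})&\ge a_j^+.\end{aligned} \tag{16}$$

Put $\nu(T)=\sum_{j\in T}(1+v_j)$ and $\bar q=\min(q,1)$. The set $T_\tau$ is empty for $\tau\ge1-\bar q$. Substituting (16) into (15) gives

$$\frac{-\log\mathbb P(E_0)}{\log\rho}\ge\int_0^{1-\bar q}(N-s_\tau)\big(\nu(T_\tau)-s_\tau\big)\,d\tau-o(1). \tag{17}$$

The levels $\tau\in[0,1-\bar q)$ with $j\notin T_\tau$ have total length at most $p_j$. So (14) gives

$$L\bar q+\int_0^{1-\bar q}\big(s_\tau+l_A-|T_\tau|\big)\,d\tau\le r_A+o(1). \tag{18}$$

For $\mu\ge0$, let $\Lambda(\mu)$ be the minimum of $y+\mu x$ over the points $(x,y)$ that define $d_A$. By linear programming duality, there is a $\mu$, depending only on the cut, with $d_A(r_A)=\Lambda(\mu)-\mu r_A$. We have $\mu L\ge\Lambda(\mu)$, and Lemma IV in Appendix C gives

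$$(N-s_\tau)\big(\nu(T_\tau)-s_\tau\big)+\mu\big(s_\tau+l_A-|T_\tau|\big)\ge\Lambda(\mu).$$

Integrating this and using (18), we see that the right side of (17) is at least $\Lambda(\mu)-\mu r_A-o(1)$. This is at least $d-o(1)$. ∎

### B. Upper Bound on the Diversity

***Proposition II***: *For every cut $A$,* $\displaystyle\limsup_{\rho\to\infty}\frac{-\log P_{out}}{\log\rho}\le d_A(r_A)$.

*Proof*: Fix $0<\epsilon<r_A$ and a distribution that attains $d_A(r_A-\epsilon)$. Let $q$ be the mass of $(L,0)$. By Lemma V in Appendix C, the remaining mass can be placed on a chain. That is, it is the image of Lebesgue measure on $[0,1-q)$ under a map $\tau\mapsto(B_\tau,s_\tau)$ that is nonincreasing in both components.

For $k\in A$, let $p_k$ be the length of $\{\tau:k\notin B_\tau\}$. Let $\beta_s$ be the length of $\{\tau:s_\tau\ge s\}$. Attenuate all rows by $q\log\rho$ and the columns of user $k$ by $p_k\log\rho$. The users in $A$ then give an $N\times n_A$ matrix $\mathbf Y$, in which a column $j$ of user $k$ has variance $\rho^{a_j}$ with $a_j=1-q-p_k$. Order the columns so that $a_1\ge a_2\ge\cdots$. Since $s_\tau\le n_{B_\tau}$, we have $\beta_s\le a_s$.

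Gaussian elimination produces the quantities

$$W_{ij}=Y_{ij}-\sum_{t<\min(i,j)}\frac{W_{it}W_{tj}}{W_{tt}}. \tag{19}$$

Consider the event that

$$|W_{ij}|^2\le\rho^{\min(a_j,\,\beta_{\min(i,j)})}\ \text{ for all }i,j,\qquad|W_{tt}|^2\ge\tfrac12\rho^{\beta_t}\ \text{ for all }t.$$

Reveal the entries in order of increasing $\min(i,j)$. While the conditions hold, $|W_{it}/W_{tt}|\le\sqrt2$, so the sum in (19) is $O(\rho^{a_j/2})$. Each new condition therefore has conditional probability at least a constant times $\rho^{-(a_j-\beta_{\min(i,j)})^+}$. The total exponent is

$$\sum_{i,j}\big(a_j-\beta_{\min(i,j)}\big)^+=\int_0^{1-q}(N-s_\tau)(n_{B_\tau}-s_\tau)\,d\tau=d_A(r_A-\epsilon).$$

On this event, (19) expresses $\mathbf Y$ as a sum of rank-one matrices, of which the $t$th has squared norm $O(\rho^{\beta_t})$. Hence $C(\mathbf Y)\le\sum_t\beta_t\log\rho+O(1)$. By (8), under every selection the cut $A$ has capacity at most

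$$\Big(Lq+\sum_{k\in A}l_kp_k+\sum_t\beta_t\Big)\log\rho+O(1).$$

The expression in parentheses is the mean abscissa, which is at most $r_A-\epsilon$. So for large $\rho$ the event implies outage. Letting $\epsilon\to0$ completes the proof. ∎

### C. Special Cases and Consequences

*Known tradeoffs.* For $K=1$, the function $d_A$ is the curve of Jiang and Varanasi [3]. If the users do not select, the point of $(B,s)$ is dominated by that of $(A,\min(N,s+n_{A\setminus B}))$. Then $d_A$ is the single-link curve of an $N\times n_A$ channel with $L$ receive chains. If also $L=N$, (13) is the tradeoff of Tse, Viswanath and Zheng [7].

*A new type of outage.* When users select, the points with $B\ne A$ can decide the result. Take $N=L=2$ and three users with one chain each and $1$, $1$ and $8$ antennas. Let the multiplexing gains be $0.5$, $0.5$ and $0.9$. Then (13) gives $d=0.4$, from $A=\{1,2,3\}$, $B=\{1,2\}$ and $s=0$. Using only $B=A$ would give $0.9$. In the dominant event the first two users fade slightly, and the single chain of the third cannot make up the sum rate.

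*Error probability.* The arguments of [7] turn (13) into the optimal error exponent. The converse is Fano's inequality. For achievability, choose the selection with the largest worst-cut margin $\Delta$, and use Gaussian codes of length $T$ with joint maximum-likelihood decoding. The union bound gives conditional error probability $O(2^{-T\Delta})$. The slopes of $d_A$ are at most $Nn_A$ in absolute value. So Theorem III, applied with all $r_A$ raised by the same amount, shows that $T\ge N\sum_kn_k$ suffices.

*The downlink.* Suppose that the base station knows the channel and has a power constraint in each block. The broadcast capacity region equals that of the dual multiple-access channel with a sum power constraint [21], [22]. The latter is within a constant gap of our cut constraints. Hence (13) is also the outage exponent of the downlink with selection at all terminals.

*Relay networks.* Consider a fully connected full-duplex network with i.i.d. Rayleigh links, in which every node selects its transmit antennas and uses all its receive antennas. Each cut is a channel of the type in Theorem III, with $N=L$ equal to the number of receive antennas on its far side. By Corollary I, the outage exponent of the network is the minimum of the corresponding values $d_A$. Receive selection follows by transposition.

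## VI. Conclusions

We have shown that, when the antennas of each node fade independently and alike, one antenna subset serves all the cuts of a network with no loss in outage exponent. We have also obtained the complete diversity-multiplexing tradeoff of the Rayleigh uplink and downlink with a limited number of RF chains at every terminal.

Two questions remain. We do not know whether Theorem II holds when nodes on both sides select several antennas. In addition, our constants are large and the selection rule is an exhaustive search, so it would be useful to find a fast rule with the same exponent.

## Appendix: Technical Results in the Proofs of Theorems II and III

### Appendix A: Proof of Lemma II

Regard a square submatrix $S$ as a set of lines. Let $w(S)=\log|\det\mathbf Z[S]|^2$, and let $p(S^c)$ be the total attenuation of the grouped lines outside $S$. Put

$$\phi(p)=\max_S\{w(S)+p(S^c)\}.$$

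The sum in (1) has at most $2^\ell$ terms, so

$$\phi(p)\le C(\mathbf Z^p)+|p|\le\phi(p)+\ell.$$

The function $\phi$ is continuous and nondecreasing, and $\phi(0)<R$. The empty submatrix gives $\phi(p)\ge|p|$. Hence $\{p\ge0:\phi(p)=\phi(0)\}$ is compact. Let $p^*$ maximize $|p|$ on this set.

For each group $g$, some maximizing $S_g$ at $p^*$ omits a line of $g$, since otherwise $p_g^*$ could be raised. Mark that line. Let $p$ be $p^*$ rounded up, so that $p_g\le\lceil R\rceil$ and $\phi(p)\le\phi(0)+\ell$. Then

$$C(\mathbf Z^p)+|p|\le\phi(0)+2\ell<R+2\ell.$$

After the marked line of $g$ is deleted, the term $S_g$ is still present in (1). So the new capacity plus $|p|$ is at least $w(S_g)+p^*(S_g^c)=\phi(0)$. The deletion therefore costs at most $2\ell$. ∎

### Appendix B: Proof of (16)

The label is constant on the cell. So under $\mathbb P$ the entries of $\mathbf Y$ are independent Gaussians, with variance $\rho^{a_j}$ in column $j$. We write $\lesssim$ for an inequality up to a factor $(\log\rho)^{O(1)}$, and apply (D3) four times.

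*The whole matrix.* Run Gaussian elimination with complete pivoting, and relabel the lines so that the pivots lie on the diagonal. Use the notation (19). The $t$th pivot is the largest entry of a Schur complement that differs from $\mathbf Y$ by a matrix of rank $t-1$. Hence $|W_{tt}|\gtrsim\sigma_t$. If $\min(i,j)=t$, then $W_{11}\cdots W_{t-1,t-1}W_{ij}$ is a minor of order $t$, so its modulus is at most $\sigma_1\cdots\sigma_t$. It follows from (14) that $|W_{ij}|^2\lesssim\rho^{\beta_t}$.

Each $W_{ij}$ equals $Y_{ij}$ minus a function of entries with smaller $\min(i,j)$. For a fixed pivot order, these conditions therefore have probability $\lesssim\rho^{-e}$, where

$$e=\sum_{i,j}\big(a_j-\beta_{\min(i,j)}\big)^+=\int_0^\infty\#\{(i,j):\min(i,j)>s_\tau,\ j\in T_\tau\}\,d\tau.$$

The integrand is at least $(L-s_\tau)(|T_\tau|-s_\tau)$. A union bound over the pivot orders gives the first estimate.

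*The marked row.* Let $\mathbf Z$ consist of the other rows. By (2), row $i$ lies in a constant multiple of the ellipsoid with shape matrix $\mathbf I+\mathbf Z^*\mathbf Z$. Its projection onto the coordinates with $a_j>0$ has volume $\lesssim2^{C(\mathbf Z)}\lesssim\rho^{\sum_s\beta_s}$. The density of these coordinates is at most $\rho^{-\sum_ja_j^+}$. This gives the exponent

$$\sum_ja_j^+-\sum_s\beta_s=\int_0^\infty(|T_\tau|-s_\tau)\,d\tau.$$

*A column.* Let $\mathbf Z$ consist of the columns other than $j$, and express column $j$ in an eigenbasis of $\mathbf Z\mathbf Z^*$. By (2), interlacing and (14), its $s$th coordinate has squared modulus $\lesssim\rho^{\beta_s}$. Under $\mathbb P$ the column is isotropic and independent of $\mathbf Z$. This gives the exponent

$$\sum_{s\le L}(a_j-\beta_s)^+=\int_0^{a_j^+}(L-s_\tau)\,d\tau.$$

*An entry.* Let $\mathbf Z$ be $\mathbf Y$ without row $i$ and column $j$. Deleting the column costs at most $2\ell$, and by (2) it does not raise the increment of the row. So $C(\mathbf Y)-C(\mathbf Z)\le4\ell$. By (1), the largest minor $\delta$ of $\mathbf Z$, possibly the empty one, satisfies $|\delta|^2\ge2^{C(\mathbf Z)-\ell}$.

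Border this minor with row $i$ and column $j$. The result is $\pm\delta\,(Y_{ij}-z)$, where $z$ depends only on the other entries. Its squared modulus is at most $2^{C(\mathbf Y)}$. Therefore $|Y_{ij}-z|^2\le2^{5\ell}$, and this disc has probability $\lesssim\rho^{-a_j^+}$. ∎

### Appendix C: Two Properties of the Envelope

**Lemma IV**: *For $\mu\ge0$, $T\subseteq J_A$ and an integer $0\le s\le\min(N,|T|)$,*

$$(N-s)\big(\nu(T)-s\big)+\mu\big(s+l_A-|T|\big)\ge\Lambda(\mu).$$

*Proof*: The choice $B=\emptyset$, $s=0$ in (12) shows that $\Lambda(\mu)\le\mu l_A$. If $\mu\le N-s$, the left side is at least $\mu l_A$, because $\nu(T)\ge|T|\ge s$.

Now let $\mu>N-s$. Let $\theta_k$ be the fraction of the selected antennas of user $k$ that lie in $T$. Then $\nu(T)=\sum_k\theta_kn_k$ and $|T|=\sum_k\theta_kl_k$, so the left side is affine in $\theta\in[0,1]^A$. It is therefore at least

$$(N-s)(n_B-s)+\mu(s+l_{A\setminus B})$$

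for some $B\subseteq A$. If $n_B\ge s$, this is the value of a point in (12). Otherwise it is at least $\mu(n_B+l_{A\setminus B})\ge\mu l_A$. ∎

**Lemma V**: *For every $r\ge0$, the value $d_A(r)$ is attained by a distribution whose pairs $(B,s)$ form a chain in the product order.*

*Proof*: For two pairs $(B,s)$ and $(B',s')$, put $t=\min(s,s',n_{B\cap B'})$. Consider moving equal masses from them to

$$(B\cap B',\ t)\quad\text{and}\quad\big(B\cup B',\ \min(N,s+s'-t)\big).$$

Both new pairs are admissible in (12), and the sum of the abscissas does not grow. The sum of the ordinates does not grow either, as we check in two cases.

* If $t=\min(s,s')$, say $t=s$, it changes by $(s-s')\,n_{B\setminus B'}\le0$.
* If $t=n_{B\cap B'}$, the first new ordinate is zero. The second is at most $\min(N-s,N-s')\,(n_B-s+n_{B'}-s')$, which is at most the old sum.

So the move preserves optimality. Among the optimal distributions, maximize the mean of $|B|^2$, and subject to this the mean of $s|B|$. The point $(L,0)$ contributes zero to both means. If two sets in the support were not nested, the move would raise the first mean. If $B\subsetneq B'$ and $s>s'$, it would preserve the first mean and raise the second. Hence the support is a chain. ∎

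## References

[1] A. F. Molisch and M. Z. Win, "MIMO systems with antenna selection," *IEEE Microwave Magazine*, vol. 5, no. 1, 2004.

[2] A. Gorokhov, D. A. Gore and A. J. Paulraj, "Receive antenna selection for MIMO spatial multiplexing: theory and algorithms," *IEEE Trans. Signal Processing*, vol. 51, no. 11, 2003.

[3] Y. Jiang and M. K. Varanasi, "The RF-chain limited MIMO system, Part I: Optimum diversity-multiplexing tradeoff," *IEEE Trans. Wireless Communications*, vol. 8, no. 10, 2009.

[4] L. Zheng and D. N. C. Tse, "Diversity and multiplexing: a fundamental tradeoff in multiple-antenna channels," *IEEE Trans. Inform. Theory*, vol. 49, no. 5, 2003.

[5] H. Zhang, H. Dai, Q. Zhou and B. L. Hughes, "Transmit antenna selection for spatial multiplexing systems: a geometrical approach," arXiv:cs/0506053, 2005.

[6] J. Jaldén and B. Ottersten, "On the maximal diversity order of spatial multiplexing with transmit antenna selection," arXiv:cs/0702138, 2007.

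[7] D. N. C. Tse, P. Viswanath and L. Zheng, "Diversity-multiplexing tradeoff in multiple-access channels," *IEEE Trans. Inform. Theory*, vol. 50, no. 9, 2004.

[8] M. Yuksel and E. Erkip, "Multi-antenna cooperative wireless systems: a diversity-multiplexing tradeoff perspective," arXiv:cs/0609122, 2006.

[9] A. S. Avestimehr, S. N. Diggavi and D. N. C. Tse, "Wireless network information flow: a deterministic approach," *IEEE Trans. Inform. Theory*, vol. 57, no. 4, 2011.

[10] C. Nazaroglu, A. Özgür and C. Fragouli, "Wireless network simplification: the Gaussian N-relay diamond network," arXiv:1103.2046, 2011.

[11] Y. H. Ezzeldin, A. Sengupta and C. Fragouli, "Wireless network simplification: beyond diamond networks," arXiv:1601.05776, 2016.

[12] S. W. Peters and R. W. Heath, Jr., "Nonregenerative MIMO relaying with optimal transmit antenna selection," arXiv:0801.3272, 2008.

[13] R. Vaze and R. W. Heath, Jr., "End-to-end joint antenna selection strategy and distributed compress and forward strategy for relay channels," arXiv:0905.2098, 2009.

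[14] J. P. Coon and M. Sandell, "Performance of transmit antenna selection in space-time coded OFDM systems," *IEEE Trans. Vehicular Technology*, vol. 60, no. 6, 2011.

[15] I. Csiszár, "Sanov property, generalized I-projection and a conditional limit theorem," *Annals of Probability*, vol. 12, no. 3, 1984.

[16] A. A. Zykov, "On some properties of linear complexes," *Matematicheskii Sbornik*, vol. 24, 1949.

[17] Z. Zhang and R. W. Yeung, "On characterization of entropy function via information inequalities," *IEEE Trans. Inform. Theory*, vol. 44, no. 4, 1998.

[18] T. S. Han, "Nonnegative entropy measures of multivariate symmetric correlations," *Information and Control*, vol. 36, no. 2, 1978.

[19] K. Murota, "Valuated matroid intersection I: optimality criteria," *SIAM J. Discrete Mathematics*, vol. 9, no. 4, 1996.

[20] S. H. Lim, Y.-H. Kim, A. El Gamal and S.-Y. Chung, "Noisy network coding," *IEEE Trans. Inform. Theory*, vol. 57, no. 5, 2011.

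[21] S. Vishwanath, N. Jindal and A. Goldsmith, "Duality, achievable rates, and sum-rate capacity of Gaussian MIMO broadcast channels," *IEEE Trans. Inform. Theory*, vol. 49, no. 10, 2003.

[22] H. Weingarten, Y. Steinberg and S. Shamai, "The capacity region of the Gaussian multiple-input multiple-output broadcast channel," *IEEE Trans. Inform. Theory*, vol. 52, no. 9, 2006.
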